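\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Extension with a prescribed loss of derivatives]{Mityagin's extension problem\\ with a prescribed loss of derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A continuous linear extension operator for Whitney jets on a compact set $K\subset\R^d$ estimates $p$ derivatives of the extension by some number $\sigma(p)$ of derivatives of the jet. For every $K$ we characterize the possible functions $\sigma$, up to an arbitrarily small H\"older increment, in terms of finite subsets of $K$. On the line the criterion is an inequality between products of distances, and local polynomial interpolation realizes every possible loss. For the Cantor-type sets $K(\gamma)$ we remove the restrictions on $\gamma$ from a theorem of Goncharov and Ural. If $\gamma_k\to0$, we find the least loss with $\sigma(0)=0$ by an explicit formula.
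\end{abstract}

\maketitle

\section{Introduction}

Let $\E(K)$ be the space of Whitney jets of infinite order on a compact set $K\subset\R^d$. Every jet extends to a smooth function \cite{W}. If this can be done by a continuous linear operator $W$, then $K$ has the {\it extension property (EP)}. Mityagin \cite{M} asked for a geometric description of such sets.

Goncharov and Ural \cite{GU} answered this question for the Cantor-type sets $K(\gamma)$, which are defined by sequences $0<\gamma_k<1/4$. Put $\delta_k=\gamma_1\cdots\gamma_k$ and $B_k=2^{-k-1}\log(1/\delta_k)$. Their main result, Theorem 5.3, assumes that $\gamma_k\le1/32$ and $\sum\gamma_k<\infty$, and states that $K(\gamma)$ has $EP$ if and only if
\begin{equation}\label{Y}
\frac{B_{s+n}}{B_s+\dots+B_{s+n}}\to0\quad\text{as }n\to\infty,\text{ uniformly in }s.
\end{equation}

We study the quantitative form of the problem. A {\it loss function} is a nondecreasing function $\sigma:\mathbb Z_+\to[0,\infty)$ with $\sigma(p)\ge p$. An extension operator $W$ {\it has loss} $\sigma$, and $\sigma$ is then {\it admissible} for $K$, if
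\begin{equation}\label{loss}
|Wf|_p\le C_{p,r}\|f\|_r\quad\text{for all }p\in\mathbb Z_+\text{ and all real }r>\sigma(p).
\end{equation}
Here $|\cdot|_p$ is the norm of $C^p(\R^d)$ and $\|\cdot\|_r$ is the Whitney norm of order $r$. After multiplication by a cutoff, every continuous extension operator has some loss. So $EP$ means that some loss function is admissible, and we ask which ones are.

Theorem \ref{main} answers this for all compact sets, all dimensions and all $\sigma$. On the line the answer is as follows. For $y_0=z\notin K$ and a list $Y=(y_1,\dots,y_n)$ of points of $K$, repetitions allowed, let
\begin{equation}\label{Lam}
\Lambda(z,Y,t)=\max_{0\le i\le n}\
\frac{\prod_{j=1}^n|y_0-y_j|}{\prod_{0\le j\le n,\ j\ne i}\,(t+|y_i-y_j|)} .
\end{equation}
Then $\sigma$ is admissible if and only if, for all $P$ and $\eps>0$, each $z\notin K$ near $K$ has a list of at most $\sigma(P)+1$ points with
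$$\Lambda(z,Y,t)\le C_{P,\eps}\,\dist(z,K)^p\,t^{-\sigma(p)-\eps}\qquad(0\le p\le P,\ 0<t\le1).$$
In this case interpolation at such points gives an operator with loss $\sigma$. In $\R^d$ the place of $\Lambda$ is taken by a quotient of two Gram determinants.

For the sets $K(\gamma)$ the answer is expressed through
\begin{equation}\label{star}
\sigma_*(p)=\sup_{n\ge0}\ \limsup_{s\to\infty}\
\frac{2^{n-1}}{B_s}\Big((2p-1)B_{s+n}+2B_s-\sum_{k=s}^{s+n}B_k\Big).
\end{equation}
Theorem \ref{cantor} shows that, for {\it every} $\gamma$, both $EP$ and \eqref{Y} are equivalent to the finiteness of $\sigma_*$. If $\gamma_k\to0$, in particular for all sets treated in \cite{GU}, a loss function with $\sigma(0)=0$ is admissible if and only if $\sigma\ge\sigma_*$. Thus one operator is optimal for all $p$ at once. For the polar set of Example 1 in \cite{GU}, the proof given there uses a norm of order greater than $16^p$, whereas $\sigma_*(p)=4^{p-1}$ for $p\geq1$.

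Two points remain open. Our criteria do not decide whether $r=\sigma(p)$ is allowed in \eqref{loss}; sometimes it is not. Also, for general $\gamma$ we obtain from \eqref{star} only two-sided bounds for the loss, although Theorem \ref{main} still applies.

Section 2 reviews earlier work and Section 3 collects auxiliary estimates. The extension operator is built in Section 4, and the general criterion is proved in Section 5. Section 6 is devoted to $K(\gamma)$, and Section 7 to regular and irregular sequences $\gamma$.

We write $\lfloor a\rfloor$ for the integer part of $a$. Empty sums equal $0$ and empty products equal $1$. Constants $C,c>0$ may depend on the set and on fixed parameters, but not on the point $z$, the scale $t$, or the functions involved.

\section{Known results on the loss of derivatives}

Tidten \cite{T} proved that $EP$ is equivalent to the property $(DN)$ of $\E(K)$, and Frerick \cite{Fr} simplified the inequalities that have to be checked; see \cite{DV} for a recent account. These theorems concern existence and do not identify the best $\sigma$.

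The closest quantitative results are due to Frerick, Jord\'a and Wengenroth. In \cite{FJW2} they characterized geometrically the sets with an operator satisfying $|Wf|_p\le C_p\|f\|_p$ for all $p$. On the line these are the uniformly perfect sets. In \cite{FJW1}, following Bos and Milman \cite{BM}, they characterized linear losses by local Markov inequalities. For a general loss there is a criterion of Jakobs \cite{J}, in terms of the existence of measures on $K$ that approximate derivatives. We do not use it. We know of no earlier geometric criterion for a general $\sigma$.

Extension by interpolation goes back to Paw{\l}ucki and Ple\'sniak \cite{PP}. It was adapted to particular non-Markov Cantor sets in \cite{AG,GU,GP}. Theorem \ref{main} shows that on the line a local form of this method is always available and always optimal.

We borrow several ideas. As in \cite{FJW1,FJW2}, we replace the Taylor polynomials of Whitney's construction by polynomials of increasing degree. The nodes and the test functions in Section 6 are modelled on those of \cite{GU}. Our use of Carath\'eodory's theorem is dual to the use of Helly's theorem in finiteness principles such as \cite{Fe}. The quotient of Gram determinants is the squared power function of kernel interpolation \cite{We}.

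\section{Notations and auxiliary results}

Functions $F$ are real, smooth, and bounded on $\R^d$ together with each derivative. For real $r\ge0$, $|F|_r$ is the norm of $C^r(\R^d)$, a H\"older norm if $r\notin\mathbb Z$. For $f\in\E(K)$ let $\|f\|_r=\inf|F|_r$, taken over all $F$ with jet $f$ on $K$. This is equivalent to the usual Whitney norm of order $r$. Indeed, Whitney's extension of order $r$ \cite[Ch.~VI]{S} is smooth off $K$, and it can be glued to any smooth extension in a thin neighbourhood of $K$ with an arbitrarily small change of norm.

Let $0<t\le1$ and fix an integer $N$. Call $F$ a {\it $t$-test function} if $|\partial^\alpha F|\le t^{-|\alpha|}$ for $|\alpha|\le N$. For a compactly supported real distribution $\nu$ put
$$[\nu]_t=\sup\{|\nu(F)|:\ F\text{ is a $t$-test function}\}.$$
This is nonincreasing in $t$. Let $\mathcal B_t$ consist of the bounded functions with spectrum in $\{|\xi|\le1/t\}$. By Bernstein's inequality, $F/|F|_0$ is a $t$-test function for $0\neq F\in\mathcal B_t$. If $d=1$, such an $F$ is entire and $|F(w)|\le e^{|\operatorname{Im}w|/t}|F|_0$.

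Fix a smooth partition of unity $\chi(x-b)$, $b\in\mathbb Z^d$, with $\supp\chi\subset[-1,1]^d$.

\begin{lemma}\label{scales}
\begin{enumerate}
\item[(i)] If $r\le N$ and $|\nu(F)|\le A|F|_r$ for all $F$, then $[\nu]_t\le CAt^{-r}$.
\item[(ii)] If $|\nu(F)|\le At^{-r}|F|_0$ for all $t\le 1$ and $F\in\mathcal B_t$, then $|\nu(F)|\le CA|F|_{r'}$ for each $r'>r$ and all $F$.
\item[(iii)] If $\chi_b(x)=\chi(x/s-b)$ and $t\le s$, then $\sum_b[\chi_b\nu]_t\le C[\nu]_t$.
\item[(iv)] If $\diam\supp\nu\le Rs$ and $\nu$ annihilates the polynomials of degree less than $j\le N$, then $[\nu]_t\le C_R(s/t)^j[\nu]_s$ for $t\ge s$.
\end{enumerate}
\end{lemma}

\begin{proof}
A $t$-test function has $|F|_r\le Ct^{-r}$, which gives (i). For (ii), apply $\nu$ to the Littlewood--Paley series $F=\sum_{j\ge0}F_j$, where $F_j\in\mathcal B_{2^{-j}}$ and $|F_j|_0\le C2^{-jr'}|F|_{r'}$. For (iii), note that if the $F_b$ are $t$-test functions, then so is $c\sum\pm\chi_bF_b$. For (iv), subtract from a $t$-test function its Taylor polynomial of degree $j-1$ at a point of $\supp\nu$, and multiply by a cutoff at scale $s$ equal to $1$ near $\supp\nu$. The result is $C(s/t)^j$ times an $s$-test function.
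\end{proof}

Now fix $K$ and a loss function $\sigma$, and put
$$m=\lfloor\sigma(0)\rfloor,\qquad \rho=\rho(z)=\dist(z,K),\qquad \Omega=\{z:\ 0<\rho(z)\le1/2\}.$$
Write $e_y^\alpha(F)=\partial^\alpha F(y)$ and $e_y=e_y^0$. An {\it error functional} at $z\in\Omega$ is a distribution $\nu=e_z-\mu$ with $\supp\mu\subset K$. It {\it has $n$ nodes} if $\mu$ is a linear combination of the $e_y^\alpha$ with $|\alpha|\le m$ and with $y$ in a subset of $K$ of at most $n$ points.

Given $z\in\Omega$, $P\in\mathbb N$ and $\eps>0$, define
$$E(t)=E_{P,\eps}(t)=\max_{0\le p\le P}\rho^{-p}t^{\sigma(p)+\eps},\qquad
\|\nu\|_{P,\eps}=\max_{0\le p\le P}\ \sup_{F\neq0}\frac{|\nu(F)|}{\rho^p|F|_{\sigma(p)+\eps}}.$$
We always take $N\ge\sigma(P)+\eps+d$. Clearly
\begin{equation}\label{dbl}
(t/s)^{m}\le E(t)/E(s)\le(t/s)^{\sigma(P)+\eps}\le (t/s)^N\qquad(s\le t).
\end{equation}
By Lemma \ref{scales}(i),(ii), for $\eps'>\eps$,
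\begin{equation}\label{equiv}
c\,\|\nu\|_{P,\eps'}\le\sup_{0<t\le1}E_{P,\eps}(t)[\nu]_t\le C\|\nu\|_{P,\eps}.
\end{equation}

\begin{lemma}\label{gain}
If $0<\theta\le1/2$ and $\theta(1+2\sigma(P+1))<\eps$, then $\|\nu\|_{P,\eps}\le C\rho^{2\theta}\|\nu\|_{P+1,\theta}$.
\end{lemma}

\begin{proof}
Let $\|\nu\|_{P+1,\theta}=1$. Then $[\nu]_t\le C\rho^pt^{-\sigma(p)-\theta}$ for $p\le P+1$. The geometric mean of the bounds for $p$ and $p+1$, with weights $1-2\theta$ and $2\theta$, is at most $C\rho^{p+2\theta}t^{-\sigma(p)-\theta(1+2\sigma(P+1))}$. Apply Lemma \ref{scales}(ii).
\end{proof}

We shall use two intermediate conditions.
\begin{enumerate}
\item[(A)] For all $P,\eps$ there is $C$ such that each $z\in\Omega$ has an error functional with $\|\nu\|_{P,\eps}\le C\rho^{-\eps}$.
\item[(F)] For all $P,\eps$ there are $n,C$ such that each $z\in\Omega$ has an error functional with $n$ nodes and $\|\nu\|_{P,\eps}\le C$.
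\end{enumerate}
It is enough to verify either of them for small $\eps$. It is also enough to consider small $\rho$, since $\nu=e_z$ will do when $\rho$ is bounded below.

\section{Extension operator for $\E(K)$}

We first show that boundedly many nodes suffice. The nodes are selected scale by scale, in such a way that the errors made at different scales add up and do not multiply.

\begin{lemma}\label{thin}
Condition {\rm(A)} implies {\rm(F)}.
\end{lemma}

\begin{proof}
Fix $P$, and $\eps$ so small that $r_0:=\sigma(0)+2\eps<m+1$. Let $E=E_{P,2\eps}$ and
$$\mathcal M(\lambda)=\sup_{0<t\le1}E(t)[\lambda]_t,\qquad
\mathcal N_s(\lambda)=\int_0^sE(t)[\lambda]_t\frac{dt}t .$$
By \eqref{dbl} and the monotonicity of $[\lambda]_t$,
\begin{equation}\label{supN}
E(t)[\lambda]_t\le C\mathcal N_s(\lambda)\qquad(t\le s).
\end{equation}
By (A) and Lemma \ref{gain}, there is $\theta>0$ such that each $z\in\Omega$ has an error functional $\nu$ with $\|\nu\|_{P,\eps}\le C\rho^\theta$. By \eqref{equiv}, $\mathcal N_1(\nu)\le C\rho^\theta$.

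Put $t_k=\rho^{k\theta/N}$ and $R=\diam K+2\sqrt d$. Choose $M$, independent of $z$, with
$$Rt_M<\rho,\qquad t_M^{\,m+1-r_0}\le\rho^P .$$
Let $J-2$ be the dimension of the space of polynomials of degree less than $N$.

{\it Claim.} Let $0\le k\le M$ and $\lambda=ae_z-\mu$, where $\supp\mu\subset K$, $\diam\supp\lambda\le Rt_k$ and $\mathcal N_{t_k}(\lambda)<\infty$. Then there is $\lambda'=ae_z-\mu'$, where $\mu'$ is a combination of the $e_y^\alpha$, $|\alpha|\le m$, at no more than $J^{M-k}$ points of $K$, such that
$$\mathcal M(\lambda-\lambda')\le C\rho^{-\theta}\mathcal N_{t_k}(\lambda).$$

For $k=0$ and $\lambda=\nu$ the claim and \eqref{supN} give $\mathcal M(\nu')\le C$. Then $\|\nu'\|_{P,3\eps}\le C$ by \eqref{equiv}, which is (F). We prove the claim by descending induction.

Let $k=M$ and $s=t_M$. Since $Rs<\rho$, either $\mu=0$, and we take $\lambda'=\lambda$, or $\emptyset\neq\supp\lambda\subset K$. In the second case fix $y\in\supp\lambda$, and let $\lambda'(F)$ be the value of $\lambda$ on the Taylor polynomial of $F$ of degree $m$ at $y$. We have $|\lambda((x-y)^\alpha)|\le Cs^{|\alpha|}[\lambda]_s$, so $[\lambda']_t\le C(s/t)^m[\lambda]_s$ for $t\le s$. By \eqref{dbl} and \eqref{supN},
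$$E(t)[\lambda-\lambda']_t\le C\mathcal N_s(\lambda)\qquad(t\le s).$$
For $s\le t\le1$ we have $E(t)\le(t/s)^{m+1}E(s)$. This is clear for the terms of $E$ with exponent at most $m+1$, and the other terms do not exceed $\rho^{-P}t^{m+1}\le s^{r_0}(t/s)^{m+1}$. As $\lambda-\lambda'$ annihilates the polynomials of degree at most $m$, Lemma \ref{scales}(iv) extends the displayed bound to all $t\le1$.

Now let $k<M$, $s=t_{k+1}$ and $\lambda_b=\chi_b\lambda$, with $\chi_b$ as in Lemma \ref{scales}(iii). Then $\sum_b\mathcal N_s(\lambda_b)\le C\mathcal N_s(\lambda)$. Attach to $\lambda_b$ the vector $v_b\in\R^J$ formed by its moments of degree less than $N$, its coefficient of $e_z$, and the number $\mathcal N_s(\lambda_b)$. By Carath\'eodory's theorem for cones, $\sum v_b=\sum c_bv_b$, where $c_b\ge0$ and at most $J$ of the $c_b$ are nonzero.

Put $\tilde\lambda=\sum c_b\lambda_b$. It has the same coefficient of $e_z$ and the same moments as $\lambda$, and
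\begin{equation}\label{mass}
\mathcal N_s(\tilde\lambda)\le\sum c_b\,\mathcal N_s(\lambda_b)\le C\mathcal N_s(\lambda).
\end{equation}
Hence $E(t)[\lambda-\tilde\lambda]_t\le C\mathcal N_s(\lambda)$ for $t\le s$. For $t\ge s$, monotonicity and Lemma \ref{scales}(iv) give
$$[\lambda-\tilde\lambda]_t\le C\min\{1,(t_k/t)^N\}\,[\lambda-\tilde\lambda]_s,$$
while $E(t)\le(t/s)^NE(s)$. Since $(t_k/s)^N=\rho^{-\theta}$, we get $\mathcal M(\lambda-\tilde\lambda)\le C\rho^{-\theta}\mathcal N_s(\lambda)$.

Apply the induction hypothesis to each $\lambda_b$, and set $\lambda'=\sum c_b\lambda_b'$. By \eqref{mass}, $\mathcal M(\tilde\lambda-\lambda')\le C\rho^{-\theta}\mathcal N_s(\lambda)$ as well. This proves the claim.
\end{proof}

Take a Whitney decomposition of $\R^d\setminus K$ into cubes $Q$ with diameters $\rho_Q\le\dist(Q,K)\le4\rho_Q$. Let $(\varphi_Q)$ be the usual partition of unity \cite[Ch.~VI]{S}. The supports lie in slightly larger cubes $Q^*$ of bounded overlap, on which $\rho\asymp\rho_Q$, and $|\partial^\beta\varphi_Q|\le C_\beta\rho_Q^{-|\beta|}$. We keep only the cubes with $\rho_Q\le1/10$; they lie in $\Omega$.

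\begin{lemma}\label{glue}
If {\rm(F)} holds, then $\sigma$ is admissible.
\end{lemma}

\begin{proof}
Fix $P\ge1$. By Lemma \ref{gain}, for some $\theta_P\in(0,1/P)$ the functionals $\nu_z=e_z-\mu_z$ given by (F) for the parameters $(P+1,\theta_P)$ satisfy $\|\nu_z\|_{P,1/P}\le C\rho^{\theta_P}$.

Let $l=\lfloor\sigma(P+1)\rfloor>P$, and take the uniform grid of $(l+1)^d$ points in $Q$. Let $\Pi_{Q,P}f$ be the polynomial of degree at most $l$ in each variable that equals $\mu_z(f)$ at each grid point $z$.

Let $F$ extend $f$, let $p\le P$, and let $S$ be the Taylor polynomial of $F$ of degree $p$ at the centre of $Q$. On $Q^*$ we have $|\partial^\beta(F-S)|\le C\rho_Q^{p+\theta_P-|\beta|}|F|_{p+\theta_P}$ for $|\beta|\le p$. At the grid points, $\Pi_{Q,P}f-S=F-S-\nu_z(F)$. Equivalence of norms on a space of polynomials, after rescaling, now gives
$$|\partial^\beta(\Pi_{Q,P}f-F)|\le C_P\,\rho_Q^{p+\theta_P-|\beta|}|F|_{\sigma(p)+1/P}\quad\text{on }Q^*,\quad|\beta|\le p\le P.$$

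Choose $P=P(Q)$ tending to infinity as $\rho_Q\to0$, so slowly that $C_P\rho_Q^{\theta_P}\le1$ for all but finitely many $Q$. Put $\Pi_Q=\Pi_{Q,P(Q)}$. For fixed $p$ and $r>\sigma(p)$ we obtain
$$|\partial^\beta(\Pi_Qf-F)|\le C\rho_Q^{p-|\beta|}|F|_r\quad\text{on }Q^*,\quad|\beta|\le p,$$
for all but finitely many $Q$. The remaining cubes satisfy this too, with a larger constant, since $\Pi_Qf$ depends linearly on finitely many derivatives of order at most $m\le r$.

Define $Wf=f^{(0)}$ on $K$, and
\begin{equation}\label{W}
Wf=\sum_Q\varphi_Q\,\Pi_Qf\quad\text{off }K.
\end{equation}
Near $K$ we have $Wf-F=\sum\varphi_Q(\Pi_Qf-F)$, so $|\partial^\beta(Wf-F)|\le C\rho^{p-|\beta|}|F|_r$ there for $|\beta|\le p$. As $p$ is arbitrary, $Wf-F$ is smooth and flat on $K$. Away from $K$ only finitely many cubes contribute. Thus $Wf$ extends $f$ and $|Wf|_p\le C|F|_r$. It remains to take the infimum over $F$.
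\end{proof}

\section{Compact sets with a given loss of derivatives}

We next eliminate the unknown coefficients from (F). Given $z,P,\eps$, consider the radial kernel
$$\Phi(x)=\sum_{p=0}^P\rho^{-2p}\int_0^1t^{2\sigma(p)+2\eps}\,e^{-|x|^2/t^2}\,\frac{dt}t .$$
It is of class $C^{2m}$ and its Fourier transform is positive. So $\langle e_x^\alpha,e_y^\beta\rangle=\partial_x^\alpha\partial_y^\beta\Phi(x-y)$, $|\alpha|,|\beta|\le m$, defines an inner product on the span of these functionals. For a finite set $Y\subset K$ put
$$D(z,Y)=\frac{\operatorname{Gram}\,(e_z,\ e_y^\alpha:\ y\in Y,\ |\alpha|\le m)}{\operatorname{Gram}\,(e_y^\alpha:\ y\in Y,\ |\alpha|\le m)},$$
where $\operatorname{Gram}$ is the Gram determinant. If $\sigma(0)<1$, $Y=\{y_1,\dots,y_n\}$ and $y_0=z$, this is
$$D(z,Y)=\det\big(\Phi(y_i-y_j)\big)_{i,j=0}^n\Big/\det\big(\Phi(y_i-y_j)\big)_{i,j=1}^n .$$
It then depends only on $\rho$ and on the mutual distances of the points. In all cases $D(z,Y)$ is the minimum of $\langle\nu,\nu\rangle$ over the error functionals with nodes in $Y$.

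\begin{lemma}\label{gram}
If $\nu$ has $n$ nodes, then $c_n\|\nu\|_{P,2\eps}\le\langle\nu,\nu\rangle^{1/2}\le C\|\nu\|_{P,\eps/2}$.
\end{lemma}

\begin{proof}
Applying $\nu$ to $e^{-|x-y|^2/t^2}$ in each variable gives at most $C[\nu]_t^2$. Hence $\langle\nu,\nu\rangle\le C\int_0^1E(t)^2[\nu]_t^2\,dt/t$, and \eqref{equiv} yields the upper bound.

For $0<t\le1$ and $u=t/(1+t|\xi|)$, integration over $[u/2,u]$ and \eqref{dbl} give
$$\widehat\Phi(\xi)\ge cE(u)^2u^d\ge cE(t)^2t^d(1+t|\xi|)^{-2N}.$$
Let $F$ be a $t$-test function. Multiply it by a cutoff at scale $t$ which equals $1$ near $\supp\nu$ and is supported in $n+1$ balls of radius $t$. The product $G$ satisfies $\int|\widehat G|^2(1+t|\xi|)^{2N}d\xi\le C_nt^d$. Since $\langle\nu,\nu\rangle=c\int|\widehat\nu|^2\widehat\Phi$, the Cauchy--Schwarz inequality gives
$$|\nu(F)|^2=|\nu(G)|^2\le C\langle\nu,\nu\rangle\int|\widehat G|^2/\widehat\Phi\le C_n\langle\nu,\nu\rangle E(t)^{-2}.$$
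The lower bound follows from \eqref{equiv}.
\end{proof}

On the line, an arbitrary error functional with $n$ nodes can be replaced by an interpolation error. For a list $Y$, let $L_Yf$ be the Lagrange--Hermite interpolation polynomial.

\begin{lemma}\label{nodes}
Let $d=1$, $z\in\Omega$, $E=E_{P,\eps}$ and $\sigma(P)+\eps\le\lfloor\sigma(P)\rfloor+1$.
\begin{enumerate}
\item[(i)] If some error functional with $n$ nodes has $\|\nu\|_{P,\eps}\le A$, then there is a list $Y$ of at most $\sigma(P)+1$ points of $K$ with $E(t)\Lambda(z,Y,t)\le C_nA$ for $0<t\le1$.
\item[(ii)] If $Y$ is a list of at most $n$ points of $K$ with $E(t)\Lambda(z,Y,t)\le A$ for $0<t\le1$, then $\nu(F)=F(z)-L_YF(z)$ satisfies $\|\nu\|_{P,2\eps}\le C_nA$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $H(w)=\nu\big((w-\cdot)^{-1}\big)$ is rational and vanishes at infinity. It has a simple pole at $z$ with residue $1$. Let $Y=(y_j)$ list its other poles and $(a_i)$ its complex zeros, with multiplicities. Both lists have at most $n(m+1)$ entries, and
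$$H(w)=\frac1{w-z}\prod_j\frac{z-y_j}{w-y_j}\prod_i\frac{w-a_i}{z-a_i}.$$

Let $y\in\{z\}\cup Y$ and $0<t\le1$. By the pigeonhole principle there is a real $w$ with $|w-y|\le Ct$ whose distance from each zero and each pole $b$ is at least $t$. Then $|w-b|\asymp t+|y-b|$ for all such $b$. Near $\supp\nu$ the function $ct(w-\cdot)^{-1}$ coincides with a $t$-test function, so $t|H(w)|\le C[\nu]_t\le CA/E(t)$. With $u(b)=(t+|y-b|)/|z-b|$, this reads
\begin{equation}\label{rat}
\frac t{t+|y-z|}\cdot\frac{\prod_iu(a_i)}{\prod_ju(y_j)}\le\frac{CA}{E(t)}\qquad(y\in\{z\}\cup Y,\ 0<t\le1).
\end{equation}
We remove the zeros one at a time, at most doubling the constant in \eqref{rat} at each step. Let $a$ be a zero.

Suppose $|a-y_j|>|z-y_j|$ for all $j$. Then $|z-a|\le2|y-a|$ for every $y\in\{z\}\cup Y$. So $u(a)\ge1/2$, and we simply delete $a$.

Otherwise let $b\in Y$ minimize $|a-b|/|z-b|$. The minimum is at most $1$, so $|z-a|\le2|z-b|$. For $y\in Y$, Ptolemy's inequality and the choice of $b$ give
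$$|y-b|\,|z-a|\le|y-a|\,|z-b|+|a-b|\,|z-y|\le2|y-a|\,|z-b|.$$
For $y=z$ the inequality between the outer terms is trivial. Hence $u(b)\le2u(a)$ for all $y$ and $t$, and we delete both $a$ and one copy of $b$.

When no zeros are left, \eqref{rat} says exactly that $E(t)\Lambda(z,Y,t)\le CA$. It remains to shorten $Y$. Suppose it has $k+1$ entries, where $k\ge\sigma(P)+\eps$. Let $Y'$ be obtained by deleting an entry $b$ farthest from $z$, and put $h=|z-b|$. For $t\le h$ we have $u(b)\le3$, so $\Lambda(z,Y',t)\le3\Lambda(z,Y,t)$. For $h\le t\le1$, formula \eqref{Lam} gives $\Lambda(z,Y',t)\le(3h/t)^k\Lambda(z,Y',h)$, while $E(t)\le(t/h)^kE(h)$. Thus $Y'$ satisfies the same bound with a larger constant. Repeating this, we reach a list with at most $\lfloor\sigma(P)\rfloor+1$ entries.

(ii) Let $\omega(w)=\prod_{j\geq1}(w-y_j)$, and let $\Gamma$ be the boundary of the union of the discs of radius $t$ centred at $y_0=z$ and at the points of $Y$. For $F\in\mathcal B_t$, Hermite's formula reads
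\begin{equation}\label{herm}
F(z)-L_YF(z)=\frac1{2\pi i}\int_\Gamma\frac{\omega(z)}{\omega(w)}\,\frac{F(w)}{w-z}\,dw .
\end{equation}
On the part of $\Gamma$ that lies on the circle about $y_i$ we have $3|w-y_j|\ge t+|y_i-y_j|$ for all $j\ge0$, and $|F(w)|\le e|F|_0$. So $|\nu(F)|\le C_n\Lambda(z,Y,t)|F|_0$. Apply Lemma \ref{scales}(ii).
\end{proof}

Here is the general criterion.

\begin{theorem}\label{main}
Let $K\subset\R^d$ be compact and let $\sigma$ be a loss function. The following conditions are equivalent to each other and to {\rm(A)}.
\begin{enumerate}
\item[(a)] There is an extension operator on $\E(K)$ with loss $\sigma$.
\item[(b)] For all $P\in\mathbb N$ and $\eps>0$ there are $n,C$ such that, for each $z\in\Omega$, some set $Y\subset K$ of at most $n$ points satisfies $D(z,Y)\le C$.
\end{enumerate}
If $d=1$, they are also equivalent to
\begin{enumerate}
\item[(c)] For all $P\in\mathbb N$ and $\eps>0$ there is $C$ such that, for each $z\in\Omega$, some list $Y$ of at most $\sigma(P)+1$ points of $K$ satisfies
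$$\Lambda(z,Y,t)\le C\dist(z,K)^p\,t^{-\sigma(p)-\eps}\qquad(0\le p\le P,\ 0<t\le1).$$
\end{enumerate}
In that case the operator in {\rm(a)} can be taken in the form $Wf=\sum_Q\varphi_QL_{Y_Q}f$ off $K$.
\end{theorem}

\begin{proof}
Assume (a), and put $\nu(F)=F(z)-Wf(z)$, where $f$ is the jet of $F$. This is an error functional. Since $F-Wf$ is flat on $K$,
\begin{equation}\label{flat}
|F(z)-Wf(z)|\le C\rho^p|F-Wf|_p\le C\rho^p|F|_r\qquad(r>\sigma(p)).
\end{equation}
So (a) implies (A). By Lemmas \ref{thin} and \ref{glue}, (A) implies (F), and (F) implies (a). By Lemma \ref{gram}, (F) is equivalent to (b).

Let $d=1$. Lemma \ref{nodes}(i) shows that (F) implies (c). Conversely, assume (c), with $\eps$ so small that $\sigma(0)+\eps<m+1$. Letting $t\to0$ with $p=0$, we see that no point occurs in $Y$ more than $m+1$ times. So Lemma \ref{nodes}(ii) gives (F).

Finally, if $z,z'$ lie in one Whitney interval, then $|z'-y|\le2|z-y|$ for all $y\in K$, and conversely. Hence one list $Y_Q$ serves for all grid points of $Q$ in the proof of Lemma \ref{glue}. The degree of $L_{Y_Q}f$ is at most $\lfloor\sigma(P+1)\rfloor$, so $\Pi_Qf=L_{Y_Q}f$ in \eqref{W}.
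\end{proof}

{\bf Remark.} Condition (c) is preserved by bi-Lipschitz homeomorphisms of $\R$. So these maps preserve the set of admissible losses, although they do not act on smooth functions.

\section{The least loss for weakly equilibrium Cantor-type sets}

Let $0<\gamma_k<1/4$ be arbitrary, and let $\delta_0=1$. Define
$$T_0(x)=2x-1,\qquad T_k=1+\frac{T_{k-1}^2-1}{2\gamma_k}.$$
In the notation of \cite{G,GU}, $T_k=1+2P_{2^k}/r_k$, and
$$K=K(\gamma)=\{x\in\R:\ |T_k(x)|\le1\text{ for all }k\}\subset[0,1].$$
Note that $T_k\in[-1,1]$ if and only if $T_{k-1}^2\in[1-4\gamma_k,1]$, and that $T_k'=2\prod_{i=1}^k(T_{i-1}/\gamma_i)$. Hence, for $c\in[-1,1]$, the $2^k$ roots of $T_k=c$ lie in $[0,1]$, are simple, and satisfy
\begin{equation}\label{Theta}
\sum_{T_k(x)=c}\frac1{|T_k'(x)|}\le\frac{\Theta_k}2,\qquad\text{where }\ \Theta_k=2^k\delta_k\prod_{i=1}^k(1-4\gamma_i)^{-1/2}.
\end{equation}
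The $2^k$ zeros of $\omega_k:=T_{k-1}^2-1$ belong to $K$; one of them is $0$. Put
$$\ell_k=\log\frac1{\delta_k},\qquad U_{s,n}=\sum_{i=s+1}^{s+n}2^{s+n-i}\log\frac1{\gamma_i},\qquad
a_{s,n}(p)=\frac{p\,\ell_{s+n}-U_{s,n}}{\ell_s}.$$
Summation by parts gives $U_{s,n}=2^{s+n}\big(B_{s+n}-2B_s+\sum_{k=s}^{s+n}B_k\big)$. So $a_{s,n}(p)$ is the expression under the limit in \eqref{star}. In particular $\sigma_*$ is nondecreasing, $\sigma_*(p)\ge p$, $\sigma_*(0)=0$ and $\sigma_*(1)=1$.

\begin{lemma}\label{fin}
Condition \eqref{Y} holds if and only if $\sigma_*(p)<\infty$ for all $p$.
\end{lemma}

\begin{proof}
Assume \eqref{Y}, and let $p\ge2$. Choose $n_0\ge1$ with $(2p-1)B_{s+n_0}\le\sum_{k=s}^{s+n_0}B_k$ for all $s$. Then $a_{s,n_0}(p)\le2^{n_0}$. For $n>n_0$ and $s'=s+n-n_0$ we have $U_{s,n}\ge U_{s',n_0}+2^{n_0}(\ell_{s'}-\ell_s)$, so $a_{s,n}(p)\le2^{n_0}$ too. Since $B_i\le2B_{i+1}$, the choice of $n_0$ also gives $B_k\le2^{n_0}B_{k-1}$ for $k>n_0$. Thus $a_{s,n}(p)$ is bounded above for $n<n_0$ as well.

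Conversely, let $p\geq1$ and $2^{n-1}>\sigma_*(p)$. For $s\ge s_0$ we have $a_{s,n}(p)\le2^{n-1}$, whence $(2p-1)B_{s+n}\le\sum_{k=s}^{s+n}B_k$. So the quotient in \eqref{Y}, with any $n'\ge n+s_0$ in place of $n$, is at most $1/(2p-1)$ for all $s$.
\end{proof}

\begin{lemma}\label{Tk}
Let $w\in\mathbb C$.
\begin{enumerate}
\item[(i)] If $x\in K$ and $|w-x|\le\delta_k$, then $|T_k(w)-T_k(x)|\le4|w-x|/\delta_k$. In particular $|T_k(w)|\le5$.
\item[(ii)] If $|w|\le\delta_s$, then $|T_{s+n}(w)|\le10^{2^n}e^{U_{s,n}}$.
\item[(iii)] $|T_k(-\rho)|\ge\rho/\delta_k$ for $\rho>0$.
\item[(iv)] If $\dist(w,[0,1])\ge t$, $1\le n\le k$ and $s=k-n$, then
$$|\omega_k(w)|\ge\frac t{\Theta_{k-1}},\qquad
|\omega_k(w)|\ge\gamma_k\,e^{U_{s,n}}\Big(\frac t{\min\{\sqrt{\delta_s},\Theta_s\}}\Big)^{2^n}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The numbers $h_i=\delta_i|T_i(w)-T_i(x)|$ satisfy $h_0=2|w-x|\le2\delta_k$ and $h_i\le h_{i-1}(1+h_{i-1}/(2\delta_{i-1}))$. If $h_j\le2h_0$ for $j<i\le k$, then
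$$h_i\le h_0\exp\sum_{j<k}2\delta_k/\delta_j\le h_0e^{2/3}\le2h_0 .$$

(ii) The numbers $M_i=2\max\{1,|T_i(w)|\}$ satisfy $M_i\le M_{i-1}^2/\gamma_i$, and $M_s\le10$ by (i).

(iii) At the point $-\rho$ we have $|T_0|-1=2\rho$ and $|T_i|-1\ge(|T_{i-1}|-1)/\gamma_i$.

(iv) Partial fractions for $1/(T_i-c)$ and \eqref{Theta} give $\dist(T_i(w),[-1,1])\ge2t/\Theta_i$. As one of the numbers $|T_{k-1}(w)\pm1|$ is at least $1$, the first bound follows.

Write $T_i(w)=\cos\vartheta_i$, $v_i=|\operatorname{Im}\vartheta_i|$ and $b_i=\sinh v_i$. Both $\cos\vartheta_i$ and $\sin\vartheta_i$ lie on the ellipse with foci $\pm1$ and minor semiaxis $b_i$. Therefore
$$b_i\ge\dist(T_i(w),[-1,1])\ge2t/\Theta_i,\qquad|\omega_k(w)|=|\sin\vartheta_{k-1}|^2\ge b_{k-1}^2 .$$
The recurrence for $T_i$ means that $\sin\vartheta_{i-1}=\pm2\sqrt{\gamma_i}\,\sin(\vartheta_i/2)$. Multiplication by $a\le1$ maps the ellipse with foci $\pm1$ and minor semiaxis $b$ into the solid confocal ellipse with minor semiaxis $ab$, because $a^2(1+b^2)\le1+a^2b^2$. Hence
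$$b_{i-1}^2\le4\gamma_i\sinh^2(v_i/2)=2\gamma_i(\cosh v_i-1)\le\gamma_i\min\{b_i^2,\,2b_i\}.$$
Since $b_0\ge2t$, the first term of the minimum gives $b_s\ge2t/\sqrt{\delta_s}$. The second gives $b_i/2\ge(b_{i-1}/2)^2/\gamma_i$, so $b_{k-1}^2\ge(b_s/2)^{2^n}e^{2U_{s,n-1}}$. Finally, $e^{2U_{s,n-1}}=\gamma_ke^{U_{s,n}}$.
\end{proof}

The exact formula will be proved under the condition
\begin{equation}\label{bal}
\log(\Theta_k/\delta_k)=o(\ell_k).
\end{equation}
It holds whenever $\gamma_k\to0$, since then the left side is $O(k)$ and $\ell_k/k\to\infty$.

\begin{theorem}\label{cantor}
Let $0<\gamma_k<1/4$ for all $k$.
\begin{enumerate}
\item[(i)] The set $K(\gamma)$ has the extension property if and only if \eqref{Y} holds.
\item[(ii)] If $\sigma$ is admissible for $K(\gamma)$, then $\sigma(2qp)\ge q\,\sigma_*(p)$ for all $p$ and all integers $q>2\sigma(0)$. If $\sigma(0)=0$, then $\sigma\ge\sigma_*$.
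\item[(iii)] If \eqref{Y} holds, then $\max\{2,2\sigma_*\}$ is admissible. If \eqref{bal} holds as well, then $\sigma_*$ is admissible.
\end{enumerate}
Thus, under \eqref{bal}, a loss function with $\sigma(0)=0$ is admissible if and only if $\sigma\ge\sigma_*$.
\end{theorem}

\begin{proof}
Part (i) follows from (ii), (iii) and Lemma \ref{fin}.

(ii) Let $W$ have loss $\sigma$. Fix $n,p$ and $r>\sigma(p)$. Fix also $0<\eta<1$, $q\in\mathbb N$ and $r_0$ with $\sigma(0)<r_0<q\eta$. We claim that for large $s$
\begin{equation}\label{low}
p(1-\eta)\ell_{s+n}\le r\ell_s+qU_{s,n}+C .
\end{equation}
Put $k=s+n$ and $\rho=\delta_k^{1-\eta}$. If $\rho>\delta_s/4$, then \eqref{low} is clear, as $r\ge p$.

Otherwise let $z=-\rho$ and $F(x)=\psi(x/\delta_s)\,T_k(x)^q$, where $\psi$ is a fixed cutoff supported in $[-1/2,1/2]$ and equal to $1$ on $[-1/4,1/4]$. By Lemma \ref{Tk}(ii),(iii) and Cauchy's estimates,
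$$|F(z)|\ge\delta_k^{-q\eta},\qquad|F|_r\le C\delta_s^{-r}e^{qU_{s,n}}.$$
Multiply $F$ by a cutoff at scale $\delta_k$ which equals $1$ near $K$ and is supported in the $\delta_k/2$-neighbourhood of $K$. This does not change the jet $f$ of $F$, so Lemma \ref{Tk}(i) gives $\|f\|_{r_0}\le C\delta_k^{-r_0}$. By \eqref{flat},
$$\delta_k^{-q\eta}\le|Wf|_0+C\rho^p|F|_r\le C\delta_k^{-r_0}+C\rho^p\delta_s^{-r}e^{qU_{s,n}}.$$
For large $s$ the first term on the right is less than half of the left side. Taking logarithms, we obtain \eqref{low}.

With $\eta=1/2$, and $2qp$ in place of $p$, \eqref{low} gives $\limsup_sq\,a_{s,n}(p)\le\sigma(2qp)$. This is the first assertion. In particular $\ell_{s+1}/\ell_s=a_{s,1}(2)-1$ is bounded. If $\sigma(0)=0$, we may take $q=1$ and any $\eta$. Then $a_{s,n}(p)\le r+p\eta\,\ell_{s+n}/\ell_s+o(1)$, and we let $\eta\to0$ and $r\to\sigma(p)$.

(iii) By Theorem \ref{main}, it is enough to verify (A) for small $\rho$. Fix $P,\eps$, and $n_0$ with $2^{n_0-1}\ge\sigma_*(P)+\eps$. Given $z$, choose $k$ with $\delta_k<\rho\le\delta_{k-1}$. Let $Y$ be the set of zeros of $\omega_k$, and let $\nu(F)=F(z)-L_YF(z)$.

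If $x\in K$ is nearest to $z$, then $|\omega_k(x)|\le4\gamma_k$. So, by Lemma \ref{Tk}(i),
\begin{equation}\label{omz}
|\omega_k(z)|\le C\rho/\delta_{k-1}.
\end{equation}
We use \eqref{herm} with $\omega=\omega_k$, now taking for $\Gamma$ the boundary of the rectangle $[-1,2]\times[-t,t]$. On it $\dist(w,[0,1])\ge t$. For $F\in\mathcal B_t$ we get
\begin{equation}\label{G}
|\nu(F)|\le C\log(2/t)\,e^{-G(t)}|F|_0,\qquad G(t)=\min_{w\in\Gamma}\log\frac{\delta_{k-1}|\omega_k(w)|}\rho .
\end{equation}

For $1\le n\le n_0$ put
$$V_n=U_{k-n,n}-\log(\rho/\delta_k),\qquad g_n(x)=V_n+2^{n-1}(\ell_{k-n}-x),$$
and let $g=\max_ng_n$. A direct computation shows that
$$g_1(x)=\log(1/\rho)-x,\qquad g_{n+1}(x)=V_n+2^n(\ell_{k-n}-x)\quad(n<n_0).$$
So $g$ is convex and piecewise linear, with vertices $(\ell_{k-n},V_n)$, $1\le n<n_0$, and extreme slopes $-2^{n_0-1}$ and $-1$. By Lemma \ref{Tk}(iv),
$$G(t)\ge V_n+2^n\log\frac t{\min\{\sqrt{\delta_{k-n}},\Theta_{k-n}\}},\qquad G(t)\ge g_1\Big(\log\frac1t\Big)-\log\frac{\Theta_{k-1}}{\delta_{k-1}} .$$
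Using $\sqrt{\delta_{k-n}}$ in the first bound, we obtain \eqref{G1} below. Under \eqref{bal}, using $\Theta_{k-n}$, the second bound and $\ell_{k-1}\le\log(1/\rho)$, we obtain \eqref{G2}:
\begin{align}
G(t)&\ge g\big(2\log(1/t)\big),\label{G1}\\
G(t)&\ge g\big(\log(1/t)\big)-o\big(\log(1/\rho)\big).\label{G2}
\end{align}
The last term does not depend on $t$.

Let $1\le p\le P$ and $r=\sigma_*(p)+\eps/4$. As $1<r<2^{n_0-1}$, the function $g(x)+rx$ attains its minimum at a vertex. For large $k$ we have $a_{k-n,n}(p)\le r$ for all $n\le n_0$, so
$$V_n+r\ell_{k-n}\ge p\,\ell_k-\log(\rho/\delta_k)\ge p\log(1/\rho).$$
Hence $g(x)\ge p\log(1/\rho)-rx$ for all $x$.

By \eqref{G}, \eqref{G1} and Lemma \ref{scales}(ii), we get $|\nu(F)|\le C\rho^p|F|_{2\sigma_*(p)+\eps}$ for $1\le p\le P$. The case $p=1$ also gives $|\nu(F)|\le C|F|_{2+\eps}$. So (A) holds for $\max\{2,2\sigma_*\}$.

Under \eqref{bal} we use \eqref{G2} instead, and get $|\nu(F)|\le C\rho^{p-\eps}|F|_{\sigma_*(p)+\eps}$ for $1\le p\le P$. For $p=0$, Lagrange's formula, \eqref{Theta} and \eqref{omz} give
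$$|\nu(F)|\le\Big(1+\frac{|\omega_k(z)|}\rho\sum_{y\in Y}\frac1{|\omega_k'(y)|}\Big)|F|_0
\le\Big(1+C\frac{\Theta_{k-1}}{\delta_{k-1}}\Big)|F|_0\le C\rho^{-\eps}|F|_0 .$$
So (A) holds for $\sigma_*$.
\end{proof}

\section{Two examples}

{\bf Example 1.} Let $\gamma_k\to0$ and $B_{k+1}/B_k\to\beta<\infty$; necessarily $\beta\ge1/2$. Then
$$\sigma_*(p)=\sup_{n\ge0}\,2^{n-1}\Big((2p-1)\beta^n+2-\sum_{j=0}^n\beta^j\Big).$$
There are four cases.
\begin{itemize}
\item If $\beta=1/2$, then $\sigma_*(p)=p$.
\item If $1/2<\beta<1$, the supremum is attained where $\beta^{-n}\asymp p$, and $\sigma_*(p)\asymp p^{\log2/\log(1/\beta)}$.
\item If $\beta=1$, then $\sigma_*(p)=\max_n2^{n-1}(2p-n)=4^{p-1}$ for $p\ge1$.
\item If $\beta>1$, then $\sigma_*(p)=\infty$ for large $p$, and $EP$ fails.
\end{itemize}
The sequences $\gamma_k=\exp(-a^k)$ of \cite[Section 7]{GU} have $\beta=a/2$. Examples 1 and 3 of that paper have $\beta=1$.

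For $\gamma_k=(k+5)^{-2}$ we have $\beta=1/2$, so one operator satisfies $|Wf|_p\le C\|f\|_{p+\eps}$ for all $p$ and $\eps>0$. By the estimates of lengths and gaps in \cite[Section 3]{GU}, this set is not uniformly perfect. By \cite{FJW2}, no operator satisfies these bounds with $\eps=0$ for all $p$. Hence the strict inequality in \eqref{loss} cannot be dropped.

\medskip

{\bf Example 2.} Irregular sequences can force an arbitrarily large loss. Let $(n_j)$ be any increasing sequence of natural numbers. A {\it block of type $j$} consists of $n_j$ consecutive steps with $B_{k+1}/B_k=1+1/j$. Start with $B_1=1$, and let each type occur infinitely often. Separate the blocks by stretches on which $B_k$ is constant and whose lengths tend to infinity. Then $\gamma_1=e^{-4}$ and $\gamma_k\le\exp(-2^k)$ for $k\geq2$.

Let us check \eqref{Y}. Fix $J$ and then a large $n$. For large $k$, the window $[k-n,k]$ meets at most one block. If it meets no block of type less than $J$, then $B_{k-i}\ge(1+1/J)^{-i}B_k$ for $i\le n$. Otherwise $B_{k-i}\ge2^{-n_J}B_k$ for $i\le n$. In both cases $\sum_{i=0}^nB_{k-i}\ge JB_k/2$. As $J$ is arbitrary, \eqref{Y} holds and $K(\gamma)$ has $EP$.

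On the other hand, if a block of type $j\ge2$ starts at $s$, then
$$\sum_{k=s}^{s+n_j}B_k\le(j+1)B_{s+n_j}\le(2j-1)B_{s+n_j}.$$
So $\sigma_*(j)\ge2^{n_j}$. Given any loss function $\tau$, choose $n_j$ with $2^{n_j}>\tau(j^2)$. For $j\ge2q$ we then have $\sigma_*(j)>\tau(2qj)$, and Theorem \ref{cantor}(ii) shows that $\tau$ is not admissible. Thus no single loss function serves all the sets $K(\gamma)$ with the extension property.

\begin{thebibliography}{99}

\bibitem{AG} M. Altun, A. Goncharov, {\it A local version of the Paw{\l}ucki--Ple\'sniak extension operator}, J. Approx. Theory 132 (2005), 34--41.

\bibitem{BM} L. Bos, P. Milman, {\it Sobolev--Gagliardo--Nirenberg and Markov type inequalities on subanalytic domains}, Geom. Funct. Anal. 5 (1995), 853--923.

\bibitem{DV} A. Debrouwere, Q. Van Boxstael, {\it Extension problems for weighted spaces of smooth Whitney jets}, arXiv:2612.34463.

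\bibitem{Fe} C. Fefferman, {\it A sharp form of Whitney's extension theorem}, Ann. of Math. 161 (2005), 509--577.

\bibitem{Fr} L. Frerick, {\it Extension operators for spaces of infinite differentiable Whitney jets}, J. Reine Angew. Math. 602 (2007), 123--154.

\bibitem{FJW1} L. Frerick, E. Jord\'a, J. Wengenroth, {\it Tame linear extension operators for smooth Whitney functions}, J. Funct. Anal. 261 (2011), 591--603.

\bibitem{FJW2} L. Frerick, E. Jord\'a, J. Wengenroth, {\it Whitney extension operators without loss of derivatives}, Rev. Mat. Iberoam. 32 (2016), 377--390.

\bibitem{G} A. Goncharov, {\it Weakly equilibrium Cantor-type sets}, Potential Anal. 40 (2014), 143--161.

\bibitem{GP} A. Goncharov, Y. Paksoy, {\it Paw{\l}ucki--Ple\'sniak extension operator for non-Markov sets}, arXiv:2212.04109.

\bibitem{GU} A. Goncharov, Z. Ural, {\it Mityagin's extension problem. Progress report}, arXiv:1606.08606.

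\bibitem{J} A. Jakobs, {\it Whitney extension operators with arbitrary loss of differentiability}, Universit\"at Trier (quoted from memory).

\bibitem{M} B. S. Mityagin, {\it Approximate dimension and bases in nuclear spaces}, Russian Math. Surveys 16 (1961), no. 4, 59--127.

\bibitem{PP} W. Paw{\l}ucki, W. Ple\'sniak, {\it Extension of $C^\infty$ functions from sets with polynomial cusps}, Studia Math. 88 (1988), 279--287.

\bibitem{S} E. M. Stein, {\it Singular Integrals and Differentiability Properties of Functions}, Princeton Univ. Press, 1970.

\bibitem{T} M. Tidten, {\it Fortsetzungen von $C^\infty$-Funktionen, welche auf einer abgeschlossenen Menge in $\R^n$ definiert sind}, Manuscripta Math. 27 (1979), 291--312.

\bibitem{We} H. Wendland, {\it Scattered Data Approximation}, Cambridge Univ. Press, 2005.

\bibitem{W} H. Whitney, {\it Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. 36 (1934), 63--89.

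\end{thebibliography}

\end{document}
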